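# A short proof of the state complexity formula for multiples of the Thue–Morse set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal T$ be the set of non-negative integers with an even number of ones in binary. Charlier, Cisternino and Massuir proved that, for $m=k2^z$ with $k$ odd, the minimal automaton of $m\mathcal T$ in base $2^p$ has $2k+\lceil z/p\rceil$ states. We give a one-page proof from the definitions, which also yields the minimal automaton. A variant covers translates and other digit-counting sets. It proves a corrected form of a conjecture of the same authors, which is false as literally stated.

## 1. Introduction

Fix a base $b\ge2$. For a word $w$ over $\{0,\dots,b-1\}$, let $[w]$ be its value, read most significant digit first. Leading zeros are allowed, and the empty word $\varepsilon$ has value $0$. The *state complexity* $\mathrm{sc}_b(S)$ of a set $S\subseteq\mathbb N=\{0,1,\dots\}$ is the number of left quotients of the language $\{w:[w]\in S\}$. Equivalently, it is the number of states of the minimal complete deterministic automaton of that language.

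For $x\in\mathbb N$, put
$$x\circ w=xb^{|w|}+[w],\qquad L(x)=\{w: x\circ w\in S\}.$$
The left quotient by a word of value $x$ is $L(x)$. So $\mathrm{sc}_b(S)$ is the number of distinct languages $L(x)$.

**Theorem 1** (Charlier, Cisternino and Massuir [1, Theorem 3]). *Let $m,p\ge1$, and write $m=k2^z$ with $k$ odd. Then*
$$\mathrm{sc}_{2^p}(m\mathcal T)=2k+\lceil z/p\rceil .$$

### Previous work

Alexeev [4] determined $\mathrm{sc}_b(m\mathbb N)$ for all $b$ and $m$. Theorem 1 appears in [1], with full details in [2]. That proof builds automata for $\mathcal T\times\mathbb N$ and $\{(n,mn):n\in\mathbb N\}$, takes their product, and projects it to an automaton with $2m$ states. It then lists two families of classes of states, proves that each class can be merged, and separates the classes case by case.

The journal paper [3] extends the formula to $m\mathcal T+r$ and $m(\mathbb N\setminus\mathcal T)+r$ for $0\le r<m$. It describes the classes differently, but follows the same route of product, projection and minimization. I know of no other proof.

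### What is new

The main contribution is the proof of Theorem 1 in Section 2. It starts from the identity $m\mathcal T=k\mathcal T\cap2^z\mathbb N$. Membership in $k\mathcal T$ is tracked by a label with $2k$ values. The key observation is that **two integers with the same label can be distinguished only by a word of zeros**. As a result, just one label splits, and it splits into $\lceil z/p\rceil+1$ states. The proof has one lemma and uses no outside result. It needs no automaton on pairs, no product or projection, and no minimization of a $2m$-state automaton.

Sections 3 and 4 are not needed for Theorem 1. Section 3 reads off the minimal automaton. Section 4 proves a generalization that includes the formulas of [3], and applies it to the digit-counting conjecture of [1].

Two ingredients have precedents. The labels are the states of the automaton of [1] for the odd multiplier $k$, and Lemma 2 below is closely related to the "disjoint states" property proved there. Separating the part of a modulus that is coprime to the base, on which digits act as permutations, is standard for periodic sets; see [5, 6].

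## 2. Proof of Theorem 1

Let $b=2^p$ and $S=m\mathcal T$. Let $t(u)\in\mathbb Z/2\mathbb Z$ be the parity of the number of ones in the binary expansion of $u$. Concatenating expansions gives
$$t(2^ju+v)=t(u)+t(v)\qquad(0\le v<2^j).\tag{1}$$
It follows that
$$m\mathcal T=k\mathcal T\cap 2^z\mathbb N.\tag{2}$$
Indeed, both sides consist of multiples of $m$, and $mu=k(2^zu)$ belongs to either side exactly when $t(u)=0$.

Define the *label* of $x\in\mathbb N$ by
$$s(x)=\bigl(x\bmod k,\ t(\lfloor x/k\rfloor)\bigr).$$
All $2k$ labels occur, already for $0\le x<2k$. The integers with label $(0,0)$ are exactly those of $k\mathcal T$.

**Lemma 2.** *For all $x,y\in\mathbb N$ and every word $w$,*
$$s(x\circ w)=s(y\circ w)\iff s(x)=s(y).$$

*Proof.* Let $n=|w|$. Since $x\circ w-y\circ w=(x-y)b^n$ and $\gcd(k,b)=1$, both equalities fail unless $x\equiv y\pmod k$. So let $x=ku+i$ and $y=ku'+i$ with $0\le i<k$. As $i\circ w<kb^n$, we can write $i\circ w=kv+j$ with $0\le v<b^n$ and $0\le j<k$. Then
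$$x\circ w=k(ub^n+v)+j,\qquad y\circ w=k(u'b^n+v)+j.$$
By (1), these have labels $(j,\,t(u)+t(v))$ and $(j,\,t(u')+t(v))$. So both equalities say that $t(u)=t(u')$. ∎

We now count the languages $L(x)$.

**Step 1. Different labels give different languages.** The set $\mathcal T$ contains one of $2u$ and $2u+1$ for every $u$, so $m\mathcal T$ meets every long enough interval of $\mathbb N$. The numbers $x\circ w$ with $|w|=n$ form an interval of $b^n$ integers. Hence $L(x)$ contains some word $w$. If $L(y)=L(x)$, then $x\circ w$ and $y\circ w$ both have label $(0,0)$ by (2). Lemma 2 gives $s(x)=s(y)$.

**Step 2. If $s(x)=s(y)$, then $L(x)$ and $L(y)$ agree outside $0^*$.** Let $w\notin0^*$. By Lemma 2, both or neither of $x\circ w$ and $y\circ w$ lie in $k\mathcal T$. Since $0<[w]<2^{p|w|}$, both numbers end in exactly as many binary zeros as $[w]$ does. So both or neither are divisible by $2^z$. By (2), $w\in L(x)$ if and only if $w\in L(y)$.

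**Step 3. Words of zeros.** It remains to count, for each label, the possible sets $L(x)\cap0^*$. Lemma 2 with $y=0$ shows that $x\circ0^n\in k\mathcal T$ if and only if $x\in k\mathcal T$. So by (2),
$$0^n\in L(x)\iff s(x)=(0,0)\ \text{ and }\ n\ge h(x),$$
where $h(x)$ is the least $n\ge0$ such that $2^z\mid 2^{pn}x$.

Thus each of the $2k-1$ labels other than $(0,0)$ gives one language. The label $(0,0)$ gives one language for each value of $h$ on $k\mathcal T$. Clearly $0\le h\le\lceil z/p\rceil$. All these values occur: since $3\in\mathcal T$, for $0\le j\le z$ we have
$$3k2^{z-j}\in k\mathcal T\quad\text{and}\quad h(3k2^{z-j})=\lceil j/p\rceil .$$
The total is $(2k-1)+(\lceil z/p\rceil+1)=2k+\lceil z/p\rceil$. ∎

## 3. The minimal automaton

The minimal automaton has the languages $L(x)$ as states, and the digit $a$ leads from $L(x)$ to $L(x\circ a)$. By Section 2, its states are the labels other than $(0,0)$, together with copies $Z_0,\dots,Z_{\lceil z/p\rceil}$ of the label $(0,0)$, indexed by the value of $h$. The state $Z_0$ is initial and is the only final state.

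From a state with label $(i,e)$, the digit $a$ leads to the label
$$(j,\ e+t(v)),\qquad\text{where } bi+a=kv+j,\quad 0\le j<k.$$
When this label is $(0,0)$, the copy is chosen as follows.

- If $a\ne0$, the target is $Z_{h(a)}$, because $x\circ a$ and $a$ end in the same number of binary zeros.
- If $a=0$, the source is some $Z_n$ by Lemma 2, and the target is $Z_{\max(n-1,0)}$.

## 4. Translates and other digit-counting sets

For translates, words of zeros no longer play a special role. We instead sort the languages by the length of their shortest word. The use of the last digits of $r$ below parallels the description of the states in [3].

**Theorem 3.** *Let $q\ge2$, let $G$ be a finite abelian group, and let $f:\mathbb N\to G$ be a surjection such that*
$$f(q^ju+v)=f(u)+f(v)\qquad(j,u\in\mathbb N,\ 0\le v<q^j).\tag{3}$$
*Let $m=kq^z$ with $k\ge1$, $z\ge0$ and $\gcd(k,q)=1$. For $g\in G$ and $0\le r<m$, put $S=\{mu+r: f(u)=g\}$. Then for every $p\ge1$,*
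$$\mathrm{sc}_{q^p}(S)=|G|\,k+\lceil z/p\rceil.$$

*Proof.* Put $b=q^p$ and $N=\lceil z/p\rceil$, and use the labels $s(x)=(x\bmod k,\ f(\lfloor x/k\rfloor))$. Lemma 2 holds with the same proof, using (3) in place of (1).

For $0\le i<m$ we have $\lfloor(mu+i)/k\rfloor=q^zu+\lfloor i/k\rfloor$ and $\lfloor i/k\rfloor<q^z$. Hence $s(mu+i)=s(i)+(0,f(u))$. Together with the Chinese remainder theorem and the surjectivity of $f$, this gives two facts.

**(a)** We have $x\in S$ if and only if $s(x)=s(r)+(0,g)$ and $x\equiv r\pmod{q^z}$.

**(b)** Every label occurs in every residue class modulo $q^z$.

Choose $\ell$ so that $f$ takes all its values on $[0,q^\ell)$. By (3), it does so on every block $[uq^\ell,(u+1)q^\ell)$. Hence $S$ meets every long enough interval, and every $L(x)$ is nonempty. Let $d(x)$ be the length of a shortest word of $L(x)$. Fact (a) and Lemma 2 give two more facts.

**(c)** If $L(x)$ and $L(y)$ share a word, then $s(x)=s(y)$.

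**(d)** If $s(x)=s(y)$, $\ d(x),d(y)\ge n$, and $q^z\mid(x-y)b^n$, then $L(x)=L(y)$.

For (d), note that neither language has a word shorter than $n$. For $|w|\ge n$, the numbers $x\circ w$ and $y\circ w$ have the same label and the same residue modulo $q^z$.

Finally, suppose that $w\in L(x)$ has length $n<N$. Then $pn<z$, so the congruence $xb^n+[w]\equiv r\pmod{q^z}$ forces
$$[w]=r\bmod b^n\qquad\text{and}\qquad x\equiv\lfloor r/b^n\rfloor\pmod{q^{z-pn}}.\tag{4}$$

*There are exactly $|G|k$ languages with $d\ge N$.* By (d) with $n=N$, each label gives at most one such language. By (c), different labels give different languages. The congruences on $x$ in (4), for $0\le n<N$, cover at most
$$\sum_{0\le n<N}q^{pn}\le\sum_{0\le j<z}q^j<q^z$$
residue classes modulo $q^z$. So $d\ge N$ throughout some residue class, and by (b) every label occurs in that class.

*For each $0\le n<N$, there is exactly one language with $d=n$.* For existence, take $x$ with $d(x)\ge N$, and write a shortest word of $L(x)$ as $w'w''$ with $|w''|=n$. Then $d(x\circ w')=n$. For uniqueness, let $d(x)=d(y)=n$. By (4), $L(x)$ and $L(y)$ contain the same word of length $n$, and $q^z\mid(x-y)b^n$. Now (c) and (d) give $L(x)=L(y)$.

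The total is $|G|k+N$. ∎

Taking $q=2$ and $f=t$ recovers the formulas of [3] for $m\mathcal T+r$ and $m(\mathbb N\setminus\mathcal T)+r$.

### The digit-counting conjecture

Let $X_{b,c,M,R}$ be the set of non-negative integers for which the number of digits $c$ in the base-$b$ expansion is congruent to $R$ modulo $M$. Here expansions have no leading zeros, and that of $0$ is empty. In [1, Section 10] it is conjectured that $mX_{b,c,M,R}$ has state complexity $Mk+\lceil z/p\rceil$ whenever $b=q^p$ with $q$ prime and $m=kq^z$ with $\gcd(k,q)=1$.

The formula holds if the digit is nonzero and is counted in base $q$, as it is for $\mathcal T=X_{2,1,2,0}$.

**Corollary 4.** *Let $q,m,k,z,r,p$ be as in Theorem 3, and let $0<c<q$ and $0\le R<M$. Then*
$$\mathrm{sc}_{q^p}(mX_{q,c,M,R}+r)=Mk+\lceil z/p\rceil .$$

*Proof.* Let $f(u)\in\mathbb Z/M\mathbb Z$ count the digits $c$ in the base-$q$ expansion of $u$. This map is surjective, and it satisfies (3) because $c\ne0$. Apply Theorem 3. ∎

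Neither restriction can simply be dropped, so the conjecture is false as literally stated.

- **Counting in base $q^p$.** Let $b=4$ and $S=2X_{4,1,2,0}$, so that $S\cap[0,15]=\{0,4,6,10\}$. The sets of one-letter words in $L(0),L(1),L(2),L(3)$ are $\{0\}$, $\{0,2\}$, $\{2\}$ and $\emptyset$. Hence $\mathrm{sc}_4(S)\ge4$, while the conjectured value is $3$.
- **Counting the digit $0$.** Let $b=2$ and $S=X_{2,0,2,0}$, so that $0,1\in S$ and $2\notin S$. The languages $L(0),L(1),L(2)$ meet $\{\varepsilon,0\}$ in $\{\varepsilon,0\}$, $\{\varepsilon\}$ and $\emptyset$. Hence $\mathrm{sc}_2(S)\ge3$, while the conjectured value is $2$.
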